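\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\cO{\mathcal{O}}
\def\id{\mathrm{id}}

\title{The coarse Baum-Connes conjecture for spaces with expanding combings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the coarse assembly map is an isomorphism for every proper metric space with a proper expanding combing, and that a boundary computes both of its sides. No convexity, coherence or bounded geometry is assumed. For combings of controlled length, this hypothesis characterizes the spaces which are coarsely homotopy equivalent to open cones. The expanding condition cannot be dropped: we construct a semihyperbolic graph of bounded degree whose coarse assembly map is not surjective.\\

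\noindent
2020MSC: 19K56, 51F30, 20F65.
\end{abstract}

\section{Introduction}\label{1}
The coarse Baum-Connes conjecture for a proper metric space $X$ asserts that the coarse assembly map
\[
\mu(X):KX_*(X)\to K_*(C^*X)
\]
from coarse $K$-homology to the $K$-theory of the Roe algebra is an isomorphism (\cite{HR95}). It holds for spaces of bounded geometry which coarsely embed into a Hilbert space (\cite{Yu00}). In general surjectivity can fail (\cite{HLS02}), and by a recent preprint so can rational injectivity (\cite{OAI26}).

Non-positive curvature is a second source of positive results. It needs no bounded geometry, and it often supplies a boundary which computes both sides. A coarse compactification $X\cup W$ gives a commutative diagram
\[
\xymatrix{
KX_*(X) \ar[d]_{T_W} \ar[r]^{\mu(X)} & K_*(C^*X) \ar[dl]^{b_W}\\
\widetilde{K}_{*-1}(W) &
}
\]
(see \cite[Appendix]{HR95} and \cite{FO13}). Higson and Roe \cite{HR95} proved the conjecture for hyperbolic spaces by comparing them with open cones. Fukaya and Oguni \cite[Theorem 1.1]{FO16} proved that all three maps are isomorphisms for a proper Busemann space and its visual boundary. They later showed that every proper coarsely convex space is coarsely homotopy equivalent to the open cone over its boundary, and hence satisfies the conjecture (\cite{FO20}).

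Engel and Wulff \cite{EW23} went beyond convexity by introducing proper, coherent and expanding combings (see Definition \ref{combing}). Coherent combings are proper, and coarsely convex spaces have coherent expanding combings. For such a combing $H$ they constructed a corona $\partial_HX$, and proved that $T_{\partial_HX}$ is an isomorphism and that $\mu(X)$ is injective. Surjectivity was left open. Our main theorem proves it and also removes the assumption of coherence.

\begin{Thm}\label{main}
Let $X$ be an unbounded proper metric space with a proper expanding combing $H$. Then $\mu(X)$ is an isomorphism. Moreover $X$ has a coarse compactification $X\cup W$ for which $T_W$ and $b_W$ are isomorphisms. If $H$ is coherent, we can take $W=\partial_HX$.
\end{Thm}

\noindent
This contains the theorem on Busemann spaces (Example \ref{weak}). By the descent principle (\cite[Section 12.6]{HR00}), it implies the analytic Novikov conjecture for every group with a finite classifying space and a proper expanding combing. The combing need not be equivariant in any sense.

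The next theorem determines exactly which spaces satisfy the conclusion of the coarse Cartan-Hadamard theorem of \cite{FO20}.

\begin{Thm}\label{cone}
For an unbounded proper metric space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has a proper expanding combing $H$ of controlled length.
\item[(ii)] $X$ is coarsely homotopy equivalent to the open cone $\cO W$ over a compact metric space $W$.
\item[(iii)] There are an open cone $\cO W$ and coarse maps $a:X\to\cO W$ and $b:\cO W\to X$ such that $b\circ a$ is coarsely homotopic to $\id_X$.
\end{enumerate}
If $H$ in (i) is coherent, we can take $W=\partial_HX$ in (ii).
\end{Thm}

\noindent
In \cite[Question 8.4]{EW23} it is asked which additional conditions on a coherent expanding combing make $X$ coarsely homotopy equivalent to $\cO\partial_HX$. By Theorem \ref{cone} controlled length suffices, so every quasi-geodesic combing qualifies. If homotopies of arbitrary duration are allowed, no condition is needed (Proposition \ref{equivalence}).

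One would like to drop the expanding condition, at least for spaces of bounded geometry which are semihyperbolic in the sense of Alonso and Bridson \cite{AB95}. This is impossible.

\begin{Thm}\label{counter}
There is a connected graph $\Lambda$ of bounded degree with the following properties.
\begin{enumerate}
\item[(i)] $\Lambda$ has a coherent combing by geodesics, and $\mu(\Lambda)$ is not surjective in degree $1$.
\item[(ii)] $\Lambda\times\Z$ is semihyperbolic, and $\mu(\Lambda\times\Z)$ is not surjective in degree $0$.
\end{enumerate}
\end{Thm}

\noindent
We do not decide whether the conjecture holds for all semihyperbolic \emph{groups}.

\begin{Rem}
The comparison with a cone by radial maps follows \cite{HR95} and \cite{FO20}. The new step is to compose a sparse sequence of the combing maps. The expanding condition keeps these composites uniformly controlled, and they form an inverse system whose limit gives $W$. This is an analogue of a familiar argument with towers in shape theory; see \cite{Lan26} for the relation between cones and shape.

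The graph $\Lambda$ is a discrete model of a warped cone over a profinite completion (\cite{Saw18}). Part (i) of Theorem \ref{counter} is a variant of the theorem of Kitsios, Schick and Vigolo \cite{KSV25} on warped cones. We use their Mayer-Vietoris argument and a theorem of Willett and Yu \cite{WY12}. The new point is part (ii).
\end{Rem}

\section{The boundaries of spaces with expanding combings}\label{2}
This section constructs the space $W$. We put $\N=\{0,1,\ldots\}$ and give products the $\ell_1$-metric. In a space with a basepoint $o$ we write $|x|:=d(o,x)$ and $B_r:=\{x\mid |x|\le r\}$. A map $f$ is \emph{bornologous} if $d(f(x),f(y))$ is bounded in terms of $d(x,y)$. It is \emph{coarse} if moreover preimages of bounded sets are bounded.

Apart from the last item, the following notions are those of \cite[Section 2.1]{EW23}.

\begin{Def}\label{combing}
A \emph{combing} of $X$ is a bornologous map $X\times\N\ni(x,n)\mapsto H_n(x)\in X$ such that $H_0(x)=o=H_n(o)$, and such that on each bounded set $H_n$ is the identity for large $n$. The combing is
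\begin{itemize}
\item \emph{proper} if for each bounded $K\subset X$ there is $N$ such that $\bigcup_{n\ge N}H_n^{-1}(K)$ is bounded;
\item \emph{expanding} if there is $D\ge1$ such that, for all $n$ and $R$, we have $d(H_nx,H_ny)\le D$ whenever $d(x,y)\le R$ and $|x|$ is large enough in terms of $n$ and $R$;
\item \emph{coherent} if $d(H_mH_nx,H_mx)$ is bounded uniformly in $x$ and $m\le n$;
\item \emph{of controlled length} if there is a bornologous $T:X\to[0,\infty)$ such that $H_n(x)=x$ for $n\ge T(x)$.
\end{itemize}
\end{Def}

\noindent
The \emph{combing compactification} $X\cup\partial_HX$ of a proper combing is the spectrum of the algebra of Higson functions $f$ such that $f\circ H_n\to f$ uniformly.

\begin{Ex}\label{weak}
Suppose that for each $x\in X$ we have a map $\sigma_x:[0,1]\to X$ with $\sigma_x(0)=o$ and $\sigma_x(1)=x$. Suppose also that a constant $C\ge1$ and a bounded function $\omega$ satisfy
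\begin{gather*}
|\sigma_x(t)|\ge t|x|/C-C,\qquad d(\sigma_x(t),\sigma_x(t'))\le C|t-t'||x|+C,\\
d(\sigma_x(t),\sigma_y(t))\le\omega(t)d(x,y)+C.
\end{gather*}
Put $H_n(o):=o$ and $H_n(x):=\sigma_x(\min\{1,n/|x|\})$ for $x\neq o$. For $0<|x|\le|y|$, the parameters $t$ and $t'$ used for $x$ and $y$ satisfy $|t-t'||x|\le t'd(x,y)$. Hence $H$ is a proper combing of controlled length. If $\omega(t)\to0$ as $t\to0$, then $H$ is expanding with $D=2C+1$. No compatibility between the paths $\sigma_x$ and their subpaths is required.

Busemann spaces satisfy these conditions with $\omega(t)=t$. There $H_n$ is the radial projection onto $B_n$, which is coherent. The continuous functions on the visual compactification are the uniform limits of functions $f\circ H_n$ with $f\in C(B_n)$, and they are Higson functions (\cite[Proposition 2.4]{FO16}). Thus $\partial_HX$ is the visual boundary.
\end{Ex}

\begin{Ex}
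Let $X$ be a complete simply connected Riemannian manifold without focal points whose sectional curvature is bounded below. It may have some positive curvature. For a non-zero Jacobi field $J$ with $J(0)=0$, the norm $\|J(t)\|$ increases to infinity (see \cite[Introduction]{OS76}). So the radial projection $H_n$ onto $B_n$ is $1$-Lipschitz. By Dini's theorem $\|J(n)\|/\|J(t)\|\to0$ uniformly over the geodesics from $o$, so the differential of $H_n$ tends to zero at infinity. Thus $H$ is a coherent expanding combing of controlled length.
\end{Ex}

Now let $X$ be unbounded and proper, with a proper expanding combing $H$. We replace $X$ by a maximal $1$-separated subset containing $o$, and compose $H$ with a nearest point retraction. This preserves the properties in Definition \ref{combing}, and the conclusions of Theorems \ref{main} and \ref{cone} are invariant under coarse equivalence. So we may assume that balls in $X$ are finite. Fix a non-decreasing $\rho$ with $\rho(R)\ge R$ and
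\[
d(H_nx,H_my)\le\rho\bigl(d(x,y)+|n-m|\bigr).
\]
In particular each set $H_n(X)$ is finite.

We choose integers $0=n_0<n_1<\cdots$ and $-1=r_0<r_1<\cdots$ such that, for all $k$,
\begin{enumerate}
\item[(H1)] for $n\ge n_k$, the map $H_n$ fixes $B_{r_k}$ pointwise and maps $X\setminus B_{r_k}$ into itself;
\item[(H2)] $H_n(X)\subset B_{r_{k+1}}$ for $n\le n_k$;
\item[(H3)] $d(H_{n_k}x,H_{n_k}y)\le D$ if $|x|>r_{k+1}$ and $d(x,y)\le D+k$.
\end{enumerate}
Condition (H1) is empty for $k=0$. Given $n_k$, a large $r_{k+1}$ satisfies (H2) and (H3). By properness, the sets $H_n^{-1}(B_{r_{k+1}})$ for large $n$ lie in one bounded set. On that set $H_n$ is eventually the identity, so a large $n_{k+1}$ satisfies (H1).

For $j\le l$ we put
\[
P_{j,l}:=H_{n_j}\circ H_{n_{j+1}}\circ\cdots\circ H_{n_{l-1}},\qquad P_{j,j}:=\id_X.
\]
By (H1), the point $G_j(x):=P_{j,l}(x)$ does not depend on $l\ge j$ once $|x|\le r_l$. We have $G_j=H_{n_j}\circ G_{j+1}$. The maps $P_{j,l}$ and $G_j$ fix $B_{r_j}$ pointwise and preserve its complement.

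\begin{Lem}\label{composite}
\begin{enumerate}
\item[(a)] If $j<l$, $|x|>r_l$ and $d(x,y)\le D+l-1$, then $d(P_{j,l}x,P_{j,l}y)\le D$.
\item[(b)] There is a non-decreasing $\rho'$ with $d(P_{j,l}x,P_{j,l}y)\le\rho'(d(x,y))$ for all $j\le l$.
\item[(c)] If $H$ is coherent, then $d(P_{j,l}x,H_{n_j}x)$ is bounded uniformly in $x$ and $j<l$.
\end{enumerate}
The bounds in (b) and (c) also hold for $G_j$.
\end{Lem}
\begin{proof}
For (a), apply (H3) and (H1) successively with $k=l-1,\ldots,j$.

For (b), let $d(x,y)\le R$. Let $i\in[j,l-1]$ be the largest index such that $H_{n_i}$ moves $x$ or $y$; if there is none, both points are fixed. We may assume that $|x|>r_i$. On $\{x,y\}$ we have $P_{j,l}=P_{j,i}\circ H_{n_i}$. Also $|H_{n_i}x|>r_i$ and $d(H_{n_i}x,H_{n_i}y)\le\rho(R)$. If $i>\rho(R)$, then by (a) the two images under $P_{j,l}$ are within $\max\{D,\rho(R)\}$. If $i\le\rho(R)$, they lie in $B_{r_{i+1}}$, whose diameter is bounded in terms of $R$.

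For (c), let the integer $C$ be a coherence bound. For $j<C$ both points lie in $B_{r_C}$. For $j\ge C$ we prove the bound $C+D$ by downward induction, starting from $j=l-1$. If $|x|\le r_{j+1}$, then $P_{j,l}x=H_{n_j}x$. Otherwise (H3) applies to $P_{j+1,l}x$ and $H_{n_{j+1}}x$. It gives $d(P_{j,l}x,H_{n_j}H_{n_{j+1}}x)\le D$, and coherence completes the step.
\end{proof}

Let $\Pi:=\prod_{k}B_{r_{k+1}}$, a product of finite sets, and let $G:=(G_k)_k:X\to\Pi$. The closed set
\[
\Omega:=\{\xi\in\Pi\mid \xi_k=H_{n_k}(\xi_{k+1})\text{ and }|\xi_k|>r_k\text{ for all }k\}
\]
contains all cluster points of $G(x)$ as $|x|\to\infty$, so it is not empty. We call $\xi,\eta\in\Omega$ \emph{equivalent} if $\sup_kd(\xi_k,\eta_k)<\infty$. By Lemma \ref{composite} (a), this holds if and only if $d(\xi_k,\eta_k)\le D$ for all $k$. Together with the diagonal of $\Pi$, it is therefore a closed equivalence relation on $\Pi$. The quotient $Q$ of $\Pi$ is compact and metrizable. We define $W\subset Q$ to be the image of $\Omega$.

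We embed $Q$ in the unit sphere of a Hilbert space. We write $\delta$ for the induced metric and for its pullback to $\Pi$. By compactness there are $\epsilon_k\in(0,1]$ such that, for $\xi,\eta\in\Pi$,
\begin{equation}\label{eps}
\delta(\xi,\eta)\le\epsilon_k\quad\Longrightarrow\quad d(\xi_j,\eta_j)\le D\text{ for all }j\le k.
\end{equation}

\begin{Def}
Let $Y$ be a proper metric space with a basepoint. Consider a map $q:Y\times\N\to Q$ which, on each bounded subset of $Y$, is independent of $s\in\N$ for large $s$. We denote the final value by $q(y,\infty)$. We call $q$ a \emph{tame family} if, for every $R$,
\[
\delta(q(y,s),W)\to0\quad\text{and}\quad\delta(q(y,s),q(y',s'))\to0\qquad(|y|\to\infty)
\]
uniformly in $s$ and in $(y',s')$ with $d(y,y')+|s-s'|\le R$. A \emph{tame map} is a tame family which does not depend on $s$.
\end{Def}

\begin{Lem}\label{criterion}
Let $q=(q_j)_j:Y\times\N\to\Pi$ be independent of $s$ for large $s$ on each bounded set. It is a tame family if the following hold.
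\begin{enumerate}
\item[(A)] For each $j$, we have $q_j=H_{n_j}\circ q_{j+1}$ and $|q_j|>r_j$ when $|y|$ is large.
\item[(B)] For each $R$ there is $\kappa$ such that, for each $j$, we have $d(q_j(y,s),q_j(y',s'))\le\kappa$ when $d(y,y')+|s-s'|\le R$ and $|y|$ is large in terms of $j$ and $R$.
\end{enumerate}
In particular $G$ is a tame map.
\end{Lem}
\begin{proof}
Take any sequence of pairs as in (B) with $|y|\to\infty$. Every cluster point of $(q(y,s),q(y',s'))$ lies in $\Omega\times\Omega$ by (A), and its two entries are equivalent by (B). The assertion follows by compactness. For $G$ use Lemma \ref{composite} (b).
\end{proof}

A tame map $q:X\to Q$ induces a continuous map from the Higson corona of $X$ to $W$. This gives a compact metrizable space $X\cup W$, in which a sequence with $|x_i|\to\infty$ converges to $w$ if and only if $q(x_i)\to w$. When $X$ is dense in it, it is a coarse compactification (\cite[Section 2.2]{FO13}).

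\begin{Prop}\label{coherent}
If $H$ is coherent, the space $X\cup W$ defined by $G$ is the combing compactification.
\end{Prop}
\begin{proof}
Let $C'$ be the bound in Lemma \ref{composite} (c). For $\xi\in\Omega$ and $j<l$ we have $\xi_j=P_{j,l}(\xi_l)$, so $d(G_j(\xi_l),\xi_j)\le2C'$. Hence every cluster point of $G(\xi_l)$ is equivalent to $\xi$, and $X$ is dense in $X\cup W$.

Let $f\in C(X\cup W)$. Then $f$ is a Higson function. For $n\ge n_j$, the distance $d(G_jH_nx,G_jx)$ is at most $2C'$ plus the coherence bound. So if $|x_i|\to\infty$ and $m_i\to\infty$, then $|H_{m_i}x_i|\to\infty$ by (H1), and $\delta(G(H_{m_i}x_i),G(x_i))\to0$. On bounded sets $H_n$ is eventually the identity. Thus $f\circ H_n\to f$ uniformly.

Conversely, let $f$ be a Higson function with $f\circ H_n\to f$ uniformly. The maps $G_k$ and $H_{n_k}$ are $C'$-close, agree on $B_{r_k}$ and preserve its complement. Hence $f\circ G_k\to f$ uniformly. So the functions $\xi\mapsto f(\xi_k)$ converge uniformly on the closure of $G(X)$. Their limit takes the value $f(x)$ at $G(x)$. It takes equal values at equivalent points because $f$ is a Higson function. Therefore $f$ extends continuously to $X\cup W$.
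\end{proof}

\section{The coarse homotopy types of spaces with expanding combings}\label{3}
In this section we compare $X$ with the open cone over $W$. For a compact metric space $(W,\delta)$ of diameter at most $2$, the \emph{open cone} $\cO W$ is $([0,\infty)\times W)/(\{0\}\times W)$ with the metric
\[
d(tw,t'w'):=|t-t'|+\min\{t,t'\}\,\delta(w,w').
\]
It has the proper combing of controlled length $(tw,n)\mapsto\min\{t,n\}w$.

\begin{Def}\label{deformation}
Let $f,g:Y\to Y'$ be coarse maps between proper metric spaces. A \emph{deformation} from $f$ to $g$ is a bornologous map $(y,s)\mapsto h_s(y)$ from $Y\times\N$ to $Y'$ such that
\begin{itemize}
\item $h_0=f$, and on each bounded set $h_s=g$ for large $s$;
\item $\bigcup_sh_s^{-1}(K)$ is bounded for each bounded $K\subset Y'$.
\end{itemize}
It is a \emph{coarse homotopy} if $h_s(y)=g(y)$ for $s\ge T(y)$, where $T$ is bornologous. We write $\simeq$ for the equivalence relation generated by deformations.
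\end{Def}

\noindent
This notion of coarse homotopy is the one in \cite{FO13} and \cite{FO20}, and it is an equivalence relation. The relation $\simeq$ contains closeness and is compatible with composition.

A \emph{gauge} is an unbounded non-decreasing bornologous function $\alpha:[0,\infty)\to\N$ with $\alpha(t)\le t$. Given any numbers $R_1,R_2,\ldots$, there is a gauge such that $\alpha(t)\ge n\ge1$ implies $t\ge R_n$. By a \emph{sufficiently slow} gauge we mean one which satisfies conditions of this kind.

\begin{Lem}\label{narrow}
Suppose that $Y$ has a proper combing $H'$ of controlled length. Then any coarse maps $f,g:Y\to Y'$ with $f\simeq g$ are coarsely homotopic.
\end{Lem}
\begin{proof}
We may assume that there is a deformation $h$ from $f$ to $g$. Each set $H'_m(Y)$ is bounded. So there are a gauge $\nu$ and a constant $c$ such that $h_s=g$ on $H'_{\nu(r)}(Y)$ for $s\ge r+c$. Put $\phi(y):=H'_{\nu(|y|)}(y)$. By the assumptions on $H'$, the map $(y,s)\mapsto H'_{\nu(|y|)+s}(y)$ is a coarse homotopy from $\phi$ to $\id_Y$. By the choice of $\nu$, the maps $h_s\circ\phi$ form a coarse homotopy from $f\circ\phi$ to $g\circ\phi$.
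\end{proof}

We return to the setting of Section \ref{2}, and fix a nearest point map $p:Q\to W$.

\begin{Lem}\label{classes}
Let $q:Y\times\N\to Q$ be a tame family. For a sufficiently slow gauge $\alpha$, the map $(y,s)\mapsto\alpha(|y|)\,p(q(y,s))\in\cO W$ is a deformation. In particular a tame map $q$ gives a coarse map $Y\to\cO W$. Its class $[q]$ under $\simeq$ does not depend on $\alpha$, and the following hold.
\begin{enumerate}
\item[(a)] $[q(\cdot,0)]=[q(\cdot,\infty)]$ for a tame family $q$.
\item[(b)] $[q]=[q']$ if $\delta(q(y),q'(y))\to0$ as $|y|\to\infty$.
\item[(c)] $[q]\circ f=[q\circ f]$ for a coarse map $f$.
\item[(d)] The tame map $tw\mapsto w$ on $\cO W$, defined arbitrarily at the apex, gives the class of $\id_{\cO W}$.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $\alpha$ so slow that $\alpha(|y|)\,\delta(q(y,s),W)\le1$, and that $\alpha(|y|)\,\delta(q(y,s),q(y',s'))\le1$ whenever $d(y,y')+|s-s'|\le\alpha(|y|)$. Consider two points of $Y\times\N$ within distance $R$. If $\alpha\ge R$ at both, the second term of the cone metric between their images is at most $3$. Otherwise both images lie in a ball depending only on $R$. So the map is bornologous. It is a deformation because $\alpha$ is unbounded. This also proves (a).

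Suppose that $y\mapsto t_yw_y$ and $y\mapsto t'_yw_y$ are both coarse, and put $t''_y:=\min\{t_y,t'_y\}$. Then $(y,s)\mapsto\max\{t_y-s,t''_y\}w_y$ is a deformation, and the same holds with $t'_y$ in place of $t_y$. Hence the two maps are related by $\simeq$. This proves the independence of $\alpha$, as well as (c) and (d). In (b), the two maps are close if $\alpha$ is sufficiently slow.
\end{proof}

Let $a:X\to\cO W$ represent $[G]$. To define a map in the other direction, we join the coordinates of a point of $\Pi$ by combing lines. Put
\[
m_k:=n_{k+3}-n_k,\qquad\tau_0:=0,\qquad\tau_{k+1}:=\tau_k+2m_k.
\]
Every $\tau\in\N$ can be written uniquely as $\tau=\tau_k+i$ with $0\le i<2m_k$. We put $k(\tau):=k$ and, for $\xi\in\Omega\cup G(X)$,
\[
L_\tau(\xi):=H_{n_k+i}(\xi_{k+1}).
\]
Since $\xi_{k+1}\in B_{r_{k+2}}$, we have $L_\tau(\xi)=\xi_{k+1}=L_{\tau_{k+1}}(\xi)$ when $n_k+i\ge n_{k+2}$, and in particular when $i\ge m_k$. Hence $d(L_\tau\xi,L_{\tau+1}\xi)\le\rho(1)$ for all $\tau$. By (H1) and (H2),
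\begin{equation}\label{range}
r_k<|L_\tau(\xi)|\le r_{k+3}\qquad(\xi\in\Omega,\ k=k(\tau)).
\end{equation}

Choose a representative $\xi^w\in\Omega$ of each $w\in W$, and a gauge $\beta$ with $\beta(t)\le t\,\epsilon_{k(\beta(t))+1}$. We define
\[
b:\cO W\to X,\qquad b(tw):=L_{\beta(t)}(\xi^w).
\]
Suppose that $d(tw,t'w')\le R$ and $\beta(t)\ge2R>0$, and let $k=k(\beta(t))$. Then $t'\ge t/2$, so $\delta(w,w')\le2R/t\le\epsilon_{k+1}$. By (\ref{eps}),
\begin{equation}\label{near}
d(\xi^w_{k+1},\xi^{w'}_{k+1})\le D.
\end{equation}
Thus $d(b(tw),b(t'w'))\le\rho(D)+\rho(1)|\beta(t)-\beta(t')|$. The pairs with $\beta(t)<2R$ lie in a bounded set, whose image is bounded. So $b$ is bornologous, and by (\ref{range}) it is coarse.

\begin{Prop}\label{equivalence}
We have $b\circ a\simeq\id_X$ and $a\circ b\simeq\id_{\cO W}$.
\end{Prop}
\begin{proof}
Write $a(x)=\alpha(|x|)\,p(Gx)$. We may take $\alpha$ so slow that $\delta(Gx,W)\le\epsilon_{k(\alpha(|x|))+1}$ whenever $\alpha(|x|)\ge1$. Put $\nu:=\beta\circ\alpha\le\alpha$. By (\ref{eps}), the point $b(a(x))$ is within $\rho(D)$ of $L_{\nu(|x|)}(Gx)$. The map
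\[
h_s(x):=L_{\nu(|x|)+s}(Gx)
\]
is bornologous by Lemma \ref{composite} (b). For $\tau\ge\tau_k$, (H1) shows that $x\mapsto L_\tau(Gx)$ fixes $B_{r_k}$ pointwise and preserves its complement. So $h$ is a deformation ending at $\id_X$, and $b\circ a\simeq\id_X$.

For the other composite, by Lemma \ref{classes} it is enough to show that $G\circ b$ and $tw\mapsto w$ have the same class. We use two tame families. For $\sigma=\tau_l+e$ with $0\le e<2m_l$ and for $j<l$, put
\[
F^j_\sigma:=P_{j,l}\circ H_{n_l+2m_l-e}.
\]
For $z=tw\in\cO W$, write $\tau=\beta(t)=\tau_k+i$ with $k=k(\tau)$, and put $\xi=\xi^w$ and $y=b(z)$. For $j<k$ we define
\begin{align*}
q_j(z,s)&:=F^j_{\tau+s}(y),\\
q'_j(z,s)&:=P_{j,k}\bigl(H_{n_k+\max\{0,\,\min\{i,2m_k-i\}-s\}}(\xi_{k+1})\bigr).
\end{align*}
For $j\ge k$ we let both coordinates be $o$. Both families satisfy (A) of Lemma \ref{criterion}, by (H1) and (\ref{range}).

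We check (B) for $q$. Let $l\ge k$. At $e=2m_l$ the formula for $F^j_\sigma(y)$ gives $P_{j,l+1}(y)$. This equals $F^j_{\tau_{l+1}}(y)$, because $H_n$ fixes $y$ for $n\ge n_{k+3}$ by (\ref{range}). Hence
\[
d(F^j_\sigma y,F^j_{\sigma+1}y)\le\rho'(\rho(1))\qquad(\sigma\ge\tau_k).
\]
Also $d(F^j_\sigma y,F^j_\sigma y')\le\rho'(\rho(d(y,y')))$ for all $y'$. To compare two values of $q_j$, first raise the smaller $\sigma$ to the larger one, and then change $y$. Since $b$ and $\beta$ are bornologous, (B) follows.

We check (B) for $q'$. At $i=0$ and at $i=2m_k$ the formula gives $\xi_j$. So for fixed $\xi$, a unit change of $\tau$ or $s$ moves $q'_j$ by at most $\rho'(\rho(1))$. By (\ref{near}), replacing $\xi^w$ by $\xi^{w'}$ moves it by at most $\rho'(\rho(D))$ when $d(tw,t'w')\le R$ and $\beta(t)\ge2R$. This gives (B).

At $s=0$ we have
\[
q_j(z,0)=P_{j,k}H_{n_k+2m_k-i}H_{n_k+i}(\xi_{k+1}).
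\]
If $i\le m_k$, the map $H_{n_k+2m_k-i}$ fixes $y$. If $i\ge m_k$, the map $H_{n_k+i}$ fixes $\xi_{k+1}$. In both cases $q(z,0)=q'(z,0)$.

Finally, for $j<k$ we have $q_j(z,s)=G_j(y)$ once $\tau+s\ge\tau_{k+3}$, and $q'_j(z,s)=\xi_j$ once $s\ge m_k$. So both families are tame. Since $k\to\infty$ as $t\to\infty$, we have
\[
\delta(q(z,\infty),G(b(z)))\to0,\qquad\delta(q'(z,\infty),w)\to0.
\]
Lemma \ref{classes} now gives $[G]\circ b=[G\circ b]=[q(\cdot,0)]=[q'(\cdot,0)]=[\id_{\cO W}]$.
\end{proof}

Without coherence, $G(X)$ may fail to accumulate at every point of $W$. We repair this by a deformation.

\begin{Lem}\label{dense}
There is a tame map $G':X\to Q$ with $[G']=[G]$ such that $X$ is dense in the space $X\cup W$ defined by $G'$.
\end{Lem}
\begin{proof}
Take a sequence $w_1,w_2,\ldots$ in $W$ which has every point of $W$ as a cluster point. Fix $i$ and a finite $1/i$-dense subset of $W$, with $N_i$ elements say. Let $t$ be large and put $y=b(tw_i)$. The families $q$ and $q'$ above give a finite chain from $G(y)$ to $w_i$ whose steps are at most $1/i$ and whose points are within $1/i$ of $W$. Move these points into the finite subset, delete loops, and repeat the last point if necessary. We obtain $c_0,\ldots,c_{N_i}\in W$ with
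\[
\delta(c_0,G(y))\le2/i,\qquad\delta(c_m,c_{m+1})\le5/i,\qquad\delta(c_{N_i},w_i)\le2/i.
\]
The number $N_i$ does not depend on $t$. So we can choose such points $y=y_i$ inductively, so far out that the balls $B(y_i,N_i+i)$ are disjoint and $G$ varies by at most $1/i$ on the $i$-th ball. Using the chain of $y_i$, put
\[
q''(x,s):=c_{\min\{s,\lfloor N_i-d(x,y_i)\rfloor\}}\qquad\text{if }d(x,y_i)\le N_i\text{ and }s\ge1.
\]
Put $q''(x,s):=G(x)$ in all other cases. If $x\in B(y_i,N_i)$ and $i\ge R$, then $q''$ varies by $O((R+1)/i)$ within distance $R$ of $(x,s)$. Hence $q''$ is a tame family. The map $G':=q''(\cdot,\infty)$ satisfies $\delta(G'(y_i),w_i)\le2/i$, which proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cone}}\label{4}
We use the following known facts. Let $W$ be a compact subset of the unit sphere of a Hilbert space. Our metric on $\cO W$ is bi-Lipschitz equivalent to the one induced by the Hilbert space. The assembly map $K_*(\cO W)\to K_*(C^*\cO W)$ is an isomorphism (\cite[Section 7]{HR95}). So is the coarsening map $K_*(\cO W)\to KX_*(\cO W)$ (\cite[Proposition B.1]{FO12}). Hence $\mu(\cO W)$ is an isomorphism. The coarse compactification $\cO W\cup W$ is contractible, so the transgression $KX_*(\cO W)\to\widetilde K_{*-1}(W)$ is also an isomorphism, as in \cite[Section 4]{FO16}.

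\begin{proof}[Proof of Theorem \ref{main}]
Put $G':=G$ if $H$ is coherent, and take $G'$ from Lemma \ref{dense} otherwise. It defines a coarse compactification $X\cup W$. In the coherent case this is $X\cup\partial_HX$, by Proposition \ref{coherent}.

Let $a'(x)=\alpha(|x|)\,p(G'x)$ represent $[G']=[G]$. By Proposition \ref{equivalence} and Proposition \ref{invariance} in the appendix, $a'$ induces isomorphisms on $KX_*$ and on the $K$-theory of Roe algebras. The coarse assembly map is natural, so $\mu(X)$ is an isomorphism.

The map $a'$ extends continuously by the identity of $W$. By naturality of the transgression (\cite[Section 3.2]{FO13}), $T_W$ for $X$ is the composite of $a'_*$ and the transgression for $\cO W$. Hence $T_W$ is an isomorphism, and so is $b_W=T_W\circ\mu(X)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Assume (i). Then both $X$ and $\cO W$ have proper combings of controlled length, so (ii) follows from Proposition \ref{equivalence} and Lemma \ref{narrow}. The last assertion of the theorem follows from Proposition \ref{coherent}. Clearly (ii) implies (iii).

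Assume (iii). Write $a(x)=t_xw_x$, and let $h$ be a coarse homotopy from $b\circ a$ to $\id_X$ with time function $T$. Let $o$ be the image of the apex under $b$. We put
\[
H_n(x):=\begin{cases}b(nw_x)&(n\le t_x),\\ h_{\lfloor n-t_x\rfloor}(x)&(n>t_x),\end{cases}
\]
and then redefine $H_n(o):=o$, which is a bounded change. Each of the two formulas is bornologous, and both are boundedly close to $b(a(x))$ when $|n-t_x|$ is bounded. So $H$ is a combing. It has controlled length, since $H_n(x)=x$ for $n\ge t_x+T(x)+1$.

Let $K\subset X$ be bounded. For large $n$ no point $b(nw)$ lies in $K$, so $H_n^{-1}(K)\subset\{o\}\cup\bigcup_sh_s^{-1}(K)$. Thus $H$ is proper.

Fix $n$ and $R$, and let $d(x,y)\le R$ with $|x|\to\infty$. Then $t_x,t_y\to\infty$ while $d(a(x),a(y))$ stays bounded. So eventually $d(nw_x,nw_y)\le1$. This bounds $d(H_nx,H_ny)$ by a constant depending only on $b$. Thus $H$ is expanding.
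\end{proof}

\section{The coarse assembly map for a semihyperbolic graph}\label{5}
This section proves Theorem \ref{counter}. It is independent of the preceding constructions.

Let $\Gamma<SL_2(\Z)$ be generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It is free on these matrices and has finite index. Let $S$ consist of them and their inverses, and let $|\gamma|$ be the word length. Let $N_k\lhd\Gamma$ be the kernel of reduction modulo $3^k$, and put $\Gamma_k:=\Gamma/N_k$. By Selberg's theorem the Cayley graphs of the $\Gamma_k$ form an expander (see \cite[Chapter 4]{Lub94}). Moreover
\begin{equation}\label{girth}
\gamma\in N_k\setminus\{1\}\quad\Longrightarrow\quad|\gamma|\ge k.
\end{equation}
Indeed, for $k\ge1$ some entry of $\gamma$ has absolute value at least $3^k-1>3^{k-1}$, whereas all entries are at most $3^{|\gamma|}$ in absolute value.

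The graph $\Lambda$ has vertex set $\bigsqcup_{k\ge0}\Gamma_k$. We join $x\in\Gamma_k$ to $xs$ for $s\in S$, and also to its image in $\Gamma_{k-1}$. The indices $[N_k:N_{k+1}]$ are bounded, so $\Lambda$ has bounded degree. Let $o$ be the only point of $\Gamma_0$. Then $\Gamma_k=\{x\mid|x|=k\}$, and we call it the \emph{level} $k$.

Let $\pi_j(x)$ be the image of $x$ in $\Gamma_j$ if $j\le|x|$, and put $\pi_j(x):=x$ otherwise. Each $\pi_j$ is $1$-Lipschitz, and $H_n:=\pi_n$ is a coherent combing by geodesics. Let $x,y\in\Gamma_m$ be at distance $r\le m$ in $\Lambda$. A geodesic between them stays at levels at least $m-r$. Projecting it, we obtain $\gamma\in\Gamma$ with
\begin{equation}\label{word}
|\gamma|\le r\quad\text{and}\quad\pi_j(y)=\pi_j(x)\gamma\quad\text{for all }j\le m-r.
\end{equation}

Recall that a metric space is \emph{semihyperbolic} (\cite{AB95}) if one can choose, for all points $z_0$ and $z_1$, a discrete quasi-geodesic $\sigma_{z_0z_1}$ from $z_0$ to $z_1$, with uniform constants and extended constantly after its end, such that for some $\lambda$
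\[
d(\sigma_{z_0z_1}(t),\sigma_{z_0'z_1'}(t))\le\lambda\bigl(d(z_0,z_0')+d(z_1,z_1')\bigr)+\lambda\qquad(t\in\N).
\]

\begin{Prop}\label{semihyperbolic}
$\Lambda\times\Z$ is semihyperbolic.
\end{Prop}
\begin{proof}
Let $z_0=(x,u)$ and $z_1=(y,v)$, and put $k:=|x|$ and $l:=|y|$. We define
\begin{gather*}
c:=(v-u+k+l)/2,\qquad m:=\max\{0,\min\{k,l,\lfloor c\rfloor\}\},\\
r:=d(\pi_mx,\pi_my),\qquad j:=\max\{0,m-3r\}.
\end{gather*}
If $j>0$, let $\gamma$ be given by (\ref{word}) for $\pi_mx$ and $\pi_my$. If $j=0$, put $\gamma:=1$. Let $\gamma(t)$ be the prefix of length $\min\{t,|\gamma|\}$ of the reduced word $\gamma$. The path $\sigma_{z_0z_1}$ has three pieces.
\begin{enumerate}
\item[I.] It runs through the points $(\pi_ix,\,u-k+i)$ for $i=k,k-1,\ldots,j$.
\item[II.] It takes $2|c-j|$ steps, during which the $\Z$-coordinate moves at unit speed from $u-k+j$ to $v+l-j$. After $t$ of these steps the $\Lambda$-coordinate is $\pi_j(x)\gamma(t)$.
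\item[III.] It runs through the points $(\pi_iy,\,v+l-i)$ for $i=j,j+1,\ldots,l$.
\end{enumerate}
If $j>0$, then $2(c-j)\ge6r\ge|\gamma|$. So in all cases piece II ends where piece III begins. Every step has length at most $2$.

We first show that these paths are uniform quasi-geodesics. If $c<0$, the $\Z$-coordinate decreases at unit speed throughout. So let $c\ge0$; then $j\le m\le c$. Within one piece the $\Z$-coordinate is monotone with unit speed. Consider two points on consecutive pieces, at times $t$ and $t'$ from the common corner. Their levels and $\Z$-coordinates show that their distance is at least $\max\{t,t'\}$.

It remains to consider a point of piece I at level $i$ and a point of piece III at level $i'$. Let $\Delta$ be their distance and put $e:=\max\{|i-c|,|i'-c|\}$. Then
\[
\Delta\ge|i-i'|+|2c-i-i'|=2e.
\]
Since $i\le k$ and $i'\le l$, we have $c-m\le e+1$. Hence
\[
r\le|m-i|+\Delta+|m-i'|\le\Delta+4e+2.
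\]
The time between the two points is therefore
\[
(i-j)+2(c-j)+(i'-j)\le2e+4(c-m)+12r\le39\Delta+28.
\]

For the fellow travelling, it suffices to obtain a uniform bound when one endpoint moves along one edge. We mark the new data with primes. Then $|m-m'|\le1$, $|r-r'|\le3$ and $|j-j'|\le10$, so the durations of corresponding pieces differ boundedly. The pieces I are uniformly close, and so are the pieces III and the $\Z$-coordinates of the pieces II.

If $\min\{j,j'\}<10$, the $\Lambda$-coordinates of both pieces II stay within $20$ of $o$. Otherwise put $i:=\min\{m-r,m'-r'\}$, so that $i\ge j+2r-4\ge2r+6$. There are $s,s'\in S\cup\{1\}$ with $\pi_ix'=\pi_i(x)s$ and $\pi_iy'=\pi_i(y)s'$. By (\ref{word}), the element $(\gamma s')^{-1}s\gamma'$ lies in $N_i$. Its length is at most $r+r'+2<i$, so $s\gamma'=\gamma s'$ by (\ref{girth}). Thus $\gamma(t)$ and $s\gamma'(t)$ are geodesics in the Cayley tree of $\Gamma$ whose corresponding endpoints are within distance $1$. They stay uniformly close. Projecting to the level $\min\{j,j'\}\le i$, we see that the pieces II are uniformly close as well.
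\end{proof}

We need two known results. First, a coarsely excisive decomposition gives Mayer-Vietoris sequences for $KX_*$ and for the $K$-theory of Roe algebras, and $\mu$ commutes with them (see \cite{HRY93} and \cite{KSV25}). Second, let $Z'$ be a coarse disjoint union of expander graphs whose girths tend to infinity. Then the class in $K_0(C^*Z')$ of the projection onto the functions which are constant on each graph is not in the image of $\mu(Z')$ (\cite[Corollary 6.2]{WY12}).

\begin{Prop}\label{ghost}
$\mu(\Lambda)$ is not surjective in degree $1$.
\end{Prop}
\begin{proof}
Fix a unit vector $e\in\ell_2$. On $\ell_2(\Gamma_k)\otimes\ell_2$, let $P_k$ be the rank one projection onto $1_{\Gamma_k}\otimes e$. Let $E_k$ be the rank one projection onto $1_{\{1\}}\otimes e$. For a set $I$ of levels, put $P_I:=\bigoplus_{k\in I}P_k$ and $E_I:=\bigoplus_{k\in I}E_k$. Both lie in the Roe algebra of any subspace containing these levels. For $P_I$ this follows from the spectral gap, by taking powers of the lazy random walks on the Cayley graphs.

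Suppose that a coarse map $\theta$ sends the levels in $I$ bijectively to the levels in $J$, by means of the maps $\pi_j$. Then
\begin{equation}\label{push}
\theta_*[P_I]=[P_J],\qquad\theta_*[E_I]=[E_J].
\end{equation}
To see this, choose a covering isometry fibre by fibre, sending the normalized vector $1_{\theta^{-1}(x)}\otimes e$ to $1_{\{x\}}\otimes e$. It carries $P_I$ to $P_J$. It carries $E_I$ to a sum of rank one projections at the identity elements, which is equivalent to $E_J$.

Put $k_i:=2^{i+1}$ for $i\ge1$. Let $U$ be the union of the levels in $[0,k_1]$ and in the intervals $[k_{2i},k_{2i+1}]$. Let $V$ be the union of the levels in the intervals $[k_{2i-1},k_{2i}]$. Every path from $U$ to $V$ meets $Z:=U\cap V=\bigsqcup_i\Gamma_{k_i}$, so $\Lambda=U\cup V$ is coarsely excisive. Put $I:=\{k_2,k_4,\ldots\}$ and $J:=\{k_1,k_3,\ldots\}$, and consider
\[
\zeta:=[P_I]-[E_I]-[P_J]+[E_J]\in K_0(C^*Z).
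\]

Inside $V$, we can lower each level $k_{2i}$ to the level $k_{2i-1}$ one step at a time. This is a deformation, since the $\pi_j$ are $1$-Lipschitz and the distances between different levels in $I$ tend to infinity. By Proposition \ref{invariance} and (\ref{push}), $\zeta$ vanishes in $K_0(C^*V)$. Inside $U$ we lower $k_{2i+1}$ to $k_{2i}$ in the same way. So the image of $\zeta$ in $K_0(C^*U)$ is $[E_{k_1}]-[P_{k_1}]$. This is zero, as both projections have rank one. Hence $\zeta=\partial\eta$ for some $\eta\in K_1(C^*\Lambda)$.

Let $Z'$ be a coarse disjoint union of the Cayley graphs $\Gamma_k$ for $k\in J$, each with its own word metric. It is an expander, and its girths tend to infinity by (\ref{girth}). Define $\phi:Z\to Z'$ to be $\pi_{k_{2i-1}}$ on $\Gamma_{k_{2i}}$, and to send all of $\Gamma_{k_{2i-1}}$ to its identity element. Since $k_{2i-1}=k_{2i}/2$, (\ref{word}) shows that $\phi$ is a coarse map. We have $\phi_*[P_J]=\phi_*[E_J]$, since both are represented by rank one projections at the identity elements. So (\ref{push}) gives
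\[
\phi_*\zeta=[P_J]-[E_J]\in K_0(C^*Z').
\]
The class $[E_J]$ is the index of the $0$-cycle formed by the identity elements, while $[P_J]$ is not in the image of $\mu(Z')$. Hence $\phi_*\partial\eta$ is not in the image of $\mu(Z')$. By naturality, $\eta$ is not in the image of $\mu(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Propositions \ref{semihyperbolic} and \ref{ghost}, only the assertion on $\mu(\Lambda\times\Z)$ remains. Decompose $\Lambda\times\Z$ into two copies of $\Lambda\times\N$. Their Roe algebras have trivial $K$-theory (\cite{HRY93}), so the boundary map $K_0(C^*(\Lambda\times\Z))\to K_1(C^*\Lambda)$ is an isomorphism. If $\mu(\Lambda\times\Z)$ were surjective in degree $0$, then $\mu(\Lambda)$ would be surjective in degree $1$.
\end{proof}

\begin{Rem}
The graph $\Lambda$ satisfies the inequalities of Example \ref{weak} with $\sigma_x(t)=\pi_{\lfloor t|x|\rfloor}(x)$ and $\omega\equiv2$. So boundedness of $\omega$ cannot replace the condition $\omega(t)\to0$. Properness cannot be dropped from Theorem \ref{main} either, because $(x,n)\mapsto\pi_{\max\{0,n-|x|\}}(x)$ is an expanding combing of $\Lambda$.
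\end{Rem}

\appendix
\section{Invariance under deformations}
Invariance under homotopies of arbitrary duration goes back to Higson and Roe \cite{HR94}; see also \cite{Wul22}. We include the argument in the form used above.

\begin{Prop}\label{invariance}
Coarse maps $f,g:X\to Y$ between proper metric spaces with $f\simeq g$ induce the same maps on $KX_*$ and on the $K$-theory of Roe algebras.
\end{Prop}
\begin{proof}
After passing to nets, we may assume that $X$ and $Y$ have finite balls and that $h$ is a deformation from $f$ to $g$.

The group $KX_*(X)$ is the direct limit of the $K$-homology groups of the Rips complexes $P_R(X)$. Given $R$, there is $R'$ such that $h_n$ and $h_{n+1}$ are contiguous as maps $P_R(X)\to P_{R'}(Y)$ for every $n$. Run the linear homotopy between them during the time $[1-2^{-n},1-2^{-n-1}]$. On each compact set the result is stationary near time $1$. So it is a proper homotopy from $f$ to $g$.

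Now represent $C^*X$ on $\ell_2(X)\otimes\ell_2$, and $C^*Y$ on $\ell_2(Y\times X\times\N)\otimes\ell_2$. Let $\mathcal D$ be the closure of the finite propagation operators on the latter space. It contains $C^*Y$ as an ideal. For a map $\phi:X\to Y$, let $V_{\phi,n}$ be the isometry induced by $x\mapsto(\phi(x),x,n)$. We define homomorphisms $C^*X\to\mathcal D$ by
\[
\Phi:=\bigoplus_n\mathrm{Ad}\,V_{h_n,n},\qquad
\Phi':=\bigoplus_n\mathrm{Ad}\,V_{h_{n+1},n},\qquad
\Psi:=\bigoplus_n\mathrm{Ad}\,V_{g,n}.
\]
Let $K\subset Y$ be finite. Then $\bigcup_nh_n^{-1}(K)$ is finite, and on each bounded neighbourhood of it we have $h_n=g$ for large $n$. Hence $\Phi-\Psi$ and $\Phi'-\Psi$ take values in $C^*Y$. So the pairs $(\Phi,\Psi)$ and $(\Phi',\Psi)$ are quasi-homomorphisms, and they induce maps $K_*(C^*X)\to K_*(C^*Y)$.

Let $u\in\mathcal D$ be the self-adjoint unitary which interchanges $(h_n(x),x,n)$ and $(h_{n+1}(x),x,n)$ for all $x$ and $n$, and fixes all other triples. Then $\Phi'=\mathrm{Ad}\,u\circ\Phi$. Over each finite subset of $Y$ it moves only finitely many triples, so $(1-u)\Phi(T)\in C^*Y$ for $T\in C^*X$. The unitaries $1+(e^{\pi it}-1)(1-u)/2$ for $t\in[0,1]$ therefore give a homotopy from $(\Phi,\Psi)$ to $(\Phi',\Psi)$.

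On the other hand, $(\Phi,\Psi)$ is the orthogonal sum of $(\mathrm{Ad}\,V_{f,0},\mathrm{Ad}\,V_{g,0})$ and the conjugate of $(\Phi',\Psi)$ by the shift $n\mapsto n+1$, which is an isometry in $\mathcal D$. Thus
\[
(\Phi,\Psi)_*=f_*-g_*+(\Phi',\Psi)_*,
\]
and $f_*=g_*$.
\end{proof}

\end{document}
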